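\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\gA}{\mathfrak{g}}
\newcommand{\hA}{\mathfrak{h}}
\begin{document}

\title{Minimal Bilepton Models for Any Gauge Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
We consider all anomaly-free gauge theories which contain the standard model,
vector-like new fermions, and a $|Q|=|L|=2$ gauge boson coupled to all three
lepton families. No gauge group or representation is assumed. We prove that at
least three new charged or coloured fermions are needed, and we find every
spectrum with exactly three. Unless there are fractionally charged hadrons,
there are just two: that of the 331 Bilepton Model, and a new one without
exotic quarks. The latter has nine new Weyl fermions instead of eighteen, and
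we prove that nine is the least possible. It too explains three families, but
it has no Landau-pole limit on the bilepton mass.
\end{abstract}

\section{Introduction}

Doubly-charged gauge bosons are usually discussed within one theory, the 331
Bilepton Model of Frampton \cite{F92} and of Pisano and Pleitez \cite{PP}.
Frampton \cite{F20} argues that it is singled out as a unique solution of the
anomaly equations, and uses it to place the bilepton below 2 TeV. A recent
HL-LHC study \cite{CFH} concludes, within the same model, that a bilepton
would imply three exotic quarks. It therefore matters in what sense the model
is unique.

Earlier classifications fix either the group or the fermions. For the group
$SU(3)_C\times SU(3)_L\times U(1)_X$ with triplets and singlets, Suarez
{\it et al.}\ \cite{S} list 33 three-family solutions with bileptons. Fonseca
and Hirsch \cite{FH} showed, for another charge embedding, that a sextet gives
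a further one. For a given set of fermions, the semisimple gauge algebras can
be listed by computer \cite{AGT,GRT}.

Here we fix neither. We derive two integer sum rules which hold in any gauge
group, and solve them. This gives\\
(i) a uniqueness theorem for the Bilepton Model among all gauge groups and
representations;\\
(ii) a second minimal model, with fewer fermions and different predictions.

\section{Bilepton Models}

All fermions are left-handed Weyl fields, and $Q=I_3+Y$. A colour singlet of
isospin $I$ and hypercharge $y$ is written $(2I+1)_y$. Thus the leptons are
$2_{-1/2}$ and $1_1$, and $1_0$ is a sterile neutrino. The quark doublet is
$q=(3,2)_{1/6}$. We work in the phase with unbroken electroweak symmetry and
make three assumptions.

(A1) The gauge algebra $\gA$ is compact, contains that of the standard model
(SM), and has no triangle anomalies.

(A2) The fermions are three SM families and finitely many new fermions. The
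new fermions are vector-like, meaning that they admit a non-singular
SM-invariant mass matrix.

(A3) The complexification $\gA_{\mathbb C}$ contains a {\it bilepton}, that
is, a multiplet $2_{3/2}$, which couples to all three families. To be precise,
let $E$ be its member with $Q=2$ and $I_3=\frac12$, and let $M$ be the
$3\times3$ matrix of $E$ from $(e^-,\mu^-,\tau^-)_L$ to $(e^+,\mu^+,\tau^+)_L$.
We require $\det M\neq0$.

Assumption (A2) leaves out fermions whose masses must come from electroweak
breaking, such as the mirror families of $SU(15)$ \cite{FL}. We shall see in
Corollary 1 that $M\ne0$ already implies $\det M\neq0$ if there are no new
charged leptons and QCD is asymptotically free.

Let $n$ be the number of new massive fermions which carry electric charge or
colour. Antiparticles and colour copies are not counted separately.

The three models that will emerge have the gauge group
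\[
SU(3)_C\times SU(3)_L\times SU(2)'\times U(1)_X ,
\]
or a part of it. With $T_a$ generating $SU(3)_L$ and $J_a$ generating $SU(2)'$,
\begin{equation}
I_a=T_a+J_a\quad(a=1,2,3),\qquad Y=\sqrt3\,T_8+X .
\label{embed}
\end{equation}
We write its representations in square brackets, with $X$ as a subscript. In
each model the known leptons form $3\,[1,\bar3,1]_0$.

{\bf Model Q} is the 331 Bilepton Model, in which $SU(2)'$ is absent. The
quarks are
\[
2\,[3,3,1]_{-1/3}+[3,\bar3,1]_{2/3},
\]
and the nine antiquarks are singlets of $SU(3)_L$. The new fermions are
isosinglet quarks of charges $-\frac43,-\frac43,+\frac53$.

{\bf Model L} has only the known quarks, with identical families:
\begin{equation}
3\left([3,1,2]_{1/6}+[\bar3,1,1]_{-2/3}+[\bar3,1,1]_{1/3}\right).
\label{smq}
\end{equation}
Its new fermions are the leptons
\begin{equation}
\eqalign{
\psi=[1,3,2]_{-1/2}&\;\to\;3_0+1_0+2_{-3/2},\cr
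\chi=[1,3,1]_{1}&\;\to\;2_{3/2}+1_0 .}
\label{L}
\end{equation}

{\bf Model F} has the quarks (\ref{smq}) together with
\[
[3,3,1]_0+[\bar3,1,2]_{-1/2}+[\bar3,1,1]_1 ,
\]
or the same three multiplets with colour conjugated. Its new fermions are the
vector-like quarks $(3,2)_{1/2}$ and $(3,1)_{-1}$, or their colour conjugates.
They have integer charges, so there is a stable fractionally charged hadron.

The gauge group of Model L was used by Dimopoulos and Kaplan \cite{DK}, who
kept all known fermions singlets of $SU(3)_L$. Separate weak groups for quarks
and leptons go back to Georgi, Jenkins and Simmons \cite{GJS}. To our knowledge
the solution (\ref{L}) is new.

\begin{theorem}
Assume (A1)--(A3).

(a) One has $n\geq3$. If $n=3$, the new fermions are those of Model Q, L or F,
apart from sterile neutrinos.

(b) If $n=3$, the coupling matrices of all bileptons in $\gA_{\mathbb C}$ are
multiples of a single unitary matrix. Moreover $\gA$ has a subalgebra which
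acts on the fermions exactly as in that model, any further sterile neutrinos
being singlets.

(c) For any $n$ there are at least nine new Weyl fermions, counting colour
copies and sterile neutrinos. Model L has exactly nine.
\end{theorem}

\section{Cancellation of Triangle Anomalies}

\subsection{The three models}

The cancellation in Model Q is well known \cite{F92,F20}. For Model L it is
shown in Table 1. The pure colour and $(3_C)^2X$ anomalies cancel among the
quarks as in the SM. There are $9+3=12$ doublets of $SU(2)'$, so its global
anomaly \cite{W} is also absent.

\begin{table}[h]
\caption{Anomalies of Model L.}
\begin{center}
\begin{tabular}{||c|c|c|c|c|c||}
\hline
 & $(3_L)^3$ & $(3_L)^2X$ & $(2')^2X$ & $X^3$ & $X$\\
\hline\hline
known leptons & $-3$ & $0$ & $0$ & $0$ & $0$\\
known quarks & $0$ & $0$ & $3/2$ & $-9/4$ & $0$\\
$\psi$ & $2$ & $-1$ & $-3/2$ & $-3/4$ & $-3$\\
$\chi$ & $1$ & $1$ & $0$ & $3$ & $3$\\
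\hline
\end{tabular}
\end{center}
\end{table}

The new quarks of Model F contribute the same totals as $\psi+\chi$ in every
column, and their colour anomalies vanish. They too contain three doublets of
$SU(2)'$.

Model L retains the explanation of three families. With $N$ families, $N_\psi$
copies of $\psi$ and $N_\chi$ copies of $\chi$, the first two columns give
$N=2N_\psi+N_\chi$ and $N_\psi=N_\chi$. Hence $N$ is a multiple of three. The
gauge bosons and fermions contribute $(4N-22)/3$ to the one-loop coefficient of
$SU(2)'$, so its asymptotic freedom leaves only $N=3$.

\subsection{Sum rules for an arbitrary gauge group}

Let $E\in\gA_{\mathbb C}$ be any colour-singlet generator with definite values
of $Y$ and $I_3$, not both zero. It is nilpotent, so the fermions can be
arranged in Jordan chains
\[
f_1\to f_2\to\cdots\to f_k\to0 ,
\]
where each arrow is the action of $E$. Each $f_i$ is a colour multiplet with
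definite $Y$ and $I_3$. Let $d$ be the colour dimension of the chain.

\begin{lemma}
Let $K$ be a linear combination of $Y$ and $I_3$, and let $\bar K$ be its mean
value along a chain. Then
\begin{equation}
\sum_{\rm chains} d\,w\,\bar K=0,\qquad w=\frac{k(k^2-1)}{6}.
\label{rule}
\end{equation}
\end{lemma}

{\it Proof.} The centraliser $\mathfrak z$ of colour in $\gA_{\mathbb C}$ is
reductive, and $E$ is a nilpotent element of its semisimple part. By the
Jacobson--Morozov theorem \cite{J} there are $H,F\in\mathfrak z$ with
\[
[H,E]=2E,\qquad[H,F]=-2F,\qquad[E,F]=H .
\]
By a standard argument we may take $H$ and $F$ to be homogeneous under $Y$ and
$I_3$. Indeed, replace $H$ by its component of weight zero. It still obeys
$[H,E]=2E$ and lies in $[E,\mathfrak z]$. Morozov's lemma \cite{J} says that
such a pair extends to a triple. Of the resulting $F$, keep the component whose
weight is opposite to that of $E$.

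If $[K,E]=\kappa E$, then $K'=K-\kappa H/2$ commutes with $E$, $H$ and $F$. The
chains may be taken to be irreducible representations of this $sl(2)$. On each,
$H$ has eigenvalues $1-k,3-k,\ldots,k-1$, so that $K'=\bar K$ and
$\Tr H^2=2w$. The symmetrised trace of three generators vanishes on $\gA$, and
by linearity on $\gA_{\mathbb C}$. In particular $\Tr H^2K'=0$ on the fermions,
which is (\ref{rule}). \hfill$\square$

From now on $E$ is the bilepton generator, and we ignore chains of length one.
We assign to each chain the pair
\[
(a,b)=d\,w\,(\bar Q,\;4\bar I_3).
\]
Lemma 1 gives a {\it charge rule} $\sum a=0$ and an {\it isospin rule}
$\sum b=0$. Note that $b$ is an integer multiple of $d$.

A non-zero matrix element of $E$ between two multiplets will be called a
{\it link}. The two multiplets have the same colour, the hypercharge rises by
$\frac32$, and the isospin changes by $\pm\frac12$. When only isosinglets and
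doublets are linked there are three kinds of chain, for any colour:
\begin{equation}
\begin{array}{ll}
1_y\to2_{y+3/2} & (a,b)=d\,(y+1,\,+1),\\
2_{y-3/2}\to1_y & (a,b)=d\,(y-1,\,-1),\\
2_{y-3/2}\to1_y\to2_{y+3/2}\qquad & (a,b)=d\,(4y,\,0).
\end{array}
\label{three}
\end{equation}
The isospin rule then says that, counting colours, as many chains end on a
doublet as start on one. A given doublet can end at most one chain and start at
most one.

Let $r$ be the number of colour-singlet chains which contain the step
$(Q,I_3)=(-1,-\frac12)\to(1,0)$. It is the rank of $E$ between these two weight
spaces, so (A3) gives $r\geq3$. If such a chain has length two we call it
{\it standard}. A standard chain contributes $(0,-1)$.

\begin{corollary}
Take any number $N\geq1$ of families, with vector-like new fermions and an
anomaly-free $\gA$. Suppose that no new colour singlet is charged and that QCD
is asymptotically free at one loop. Then the rank of $M$ is a multiple of
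three. In particular, a bilepton which couples to the leptons at all requires
$N\geq3$.
\end{corollary}

{\it Proof.} The colour-singlet chains are standard and their number is the
rank of $M$. By the isospin rule it suffices to show that every coloured chain
has $d$ divisible by three. Any other non-trivial colour representation has
Dynkin index at least 3. A link in it needs a multiplet of half-odd isospin,
its mass partner, and a multiplet of integer isospin. These contain at least
five colour multiplets. The total index would be at least $15+2N$, whereas
asymptotic freedom requires it to be below $33/2$. \hfill$\square$

\section{Uniqueness}

\subsection{Proof of Theorem 1(a)}

By (A2) the new fermions split into {\it blocks}, each a pair $R+\bar R$ or a
single real $R$. A multiplet of half-odd isospin is never real. The {\it cost}
of a block is its contribution to $n$, and only $1_0$ has cost zero. Assume
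$n\leq3$.

\underline{Step 1. Unusual charges and colours.}
Call a multiplet {\it ordinary} if it is a colour singlet with $Q\in\mathbb Z$,
a triplet with $Q\in\frac23+\mathbb Z$, or an antitriplet with
$Q\in\frac13+\mathbb Z$. A link cannot join an ordinary multiplet to one which
is not. Suppose that it joins two which are not.

The end of half-odd isospin costs at least 2 and the other end at least 1. So
there is exactly one doublet block and one isosinglet block, and the ordinary
fermions give just three standard chains. There are at most two other chains,
since each contains one of the new isosinglets. They have a common $d$, and
$b=0$ or $\pm d$. The isospin rule forces $d=3$.

The two new doublets now have conjugate colours, which excludes a chain of
length three. Hence there is a single further chain, with $b=3$. The charge
rule and (\ref{three}) put its isosinglet at $y=-1$. This is spectrum F.

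\underline{Step 2. Large isospin.}
We may now suppose that only ordinary multiplets are linked. A link involving
isospin $\frac32$ or more has two new ends. The half-odd one costs at least 3
and the other at least 1, so there is no such link. The blocks of non-zero cost
which can be linked are therefore:
\begin{center}
\begin{tabular}{ll}
cost 1: & charged lepton singlets, quark singlets, $2_{\pm1/2}$, $3_0$;\\
cost 2: & quark doublets, $3_{\pm1}$, $2_{\pm\eta}$ with $\eta\geq\frac32$;\\
cost 3: & quark isotriplets, $3_{\pm y}$ with $y\geq2$.
\end{tabular}
\end{center}

A block of cost 3 can be linked only to a SM doublet, through one of
$3_{-2}\to2_{-1/2}$, $(3,3)_{-4/3}\to q$ and $q\to(3,3)_{5/3}$. In each case
all non-standard chains have $a\ne0$ of the same sign. The charge rule removes
them, and the isospin rule then fails.

\underline{Step 3. Blocks of cost 1 only.}
Here $3_0$ has no multiplet to link with. The possible chains are listed in
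Table 2.

\begin{table}[h]
\caption{Chains formed from the SM and blocks of cost 1.}
\begin{center}
\begin{tabular}{||l|c|c||}
\hline
chain & number & $(a,b)$\\
\hline\hline
$2_{-1/2}\to1_1$ & $r$ & $(0,-1)$\\
$1_{-2}\to2_{-1/2}$ & $\alpha$ & $(-1,1)$\\
$1_{-1}\to2_{1/2}$ & $\beta$ & $(0,1)$\\
$2_{1/2}\to1_2$ & $\gamma$ & $(1,-1)$\\
$(3,1)_{-4/3}\to q$ & $u$ & $(-1,3)$\\
$q\to(3,1)_{5/3}$ & $t$ & $(2,-3)$\\
\hline
\end{tabular}
\end{center}
\end{table}

The two rules become
\begin{equation}
\gamma-\alpha=u-2t,\qquad r=\beta+2u-t\geq3 .
\label{dio}
\end{equation}
Counting the quark blocks and the blocks $1_{\pm1}$, $2_{\pm1/2}$, $1_{\pm2}$
gives
\[
n\geq u+t+\beta+\max(\beta,\gamma)+\max(\alpha,\gamma).
\]
Thus $\beta\leq1$. If $\beta=1$ then $u+t\leq1$, and (\ref{dio}) gives $u=1$,
$t=0$, $\gamma\geq1$, so that $n\geq4$. Hence $\beta=0$ and $u\geq2$. Now $t=0$
would give $\gamma\geq2$ and $n\geq6$. This leaves $u=2$, $t=1$ and $n=3$,
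which is spectrum Q.

It remains to treat one block of cost 2 together with at most one block
$\lambda$ of cost 1. To have $r>3$ one needs a new $2_{-1/2}$ and also a new
state with $(Q,I_3)=(1,0)$. So $r=3$, except possibly for
$3_{\pm1}+2_{\pm1/2}$.

\underline{Step 4. A quark doublet.}
Let its colour-triplet member have hypercharge $\eta$. The lepton chains are
three standard ones and $\alpha\leq1$ others. The isospin rule modulo 3 gives
$\alpha=0$, so the coloured chains must total $(0,3)$.

There is at most one colour-triplet chain, since it must contain the singlet in
$\lambda$. There are at most two antitriplet chains, each of length two, since
there is only one antitriplet doublet. By (\ref{three}) the first kind has
$a\equiv2$ and the second $a\equiv1$ modulo 3. So there is exactly one of each.

A total $b=3$ then requires the triplet chain to have length three and the
antitriplet chain to end on its doublet. The former joins $q$ to the new
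doublet, so $\eta=\frac16\pm3$ and it has $a=12(\frac16\pm\frac32)$. The latter
has $a=3(-\eta-\frac12)$. The sum is $\pm9$, which violates the charge rule.

\underline{Step 5. The block $3_{\pm1}$.}
Labelling states by $(Q,I_3)$, there may be one chain $(0,\frac12)\to(2,1)$,
with $(a,b)=(1,3)$.

If $\lambda=2_{\pm1/2}$, the only other non-standard chains are
$(-2,-1)\to(0,-\frac12)$ and $(-1,0)\to(1,\frac12)$. Each occurs at most once,
with $(a,b)=(-1,-3)$ and $(0,1)$ respectively. The charge rule then limits the
non-standard total to $b\leq1$, which is less than $r$.

Otherwise $r=3$, and $\lambda$ supplies at most one of the values $(-1,1)$,
$(-1,3)$, $(2,-3)$ in Table 2. Alternatively, $\lambda=1_{\pm2}$ extends the
first chain to $(-2,0)\to(0,\frac12)\to(2,1)$, with $(a,b)=(0,8)$. The charge
rule leaves a non-standard total $b\in\{0,4,6,8\}$, and never 3.

\underline{Step 6. The block $2_{\pm\eta}$ with $\eta\geq\frac32$.}
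Suppose first that $\lambda$ is a linked quark singlet. It contributes $(-1,3)$
or $(2,-3)$. The only lepton singlets are the three $1_1$ and the sterile
neutrinos, so a new doublet can be linked only if $\eta=\frac32$ or $\frac52$.
By (\ref{three}) the leptons total $(0,-3)$, $(1,-2)$, $(-1,-4)$ or $(4,-2)$.
None of these cancels the quark contribution.

Suppose next that no quark and no isotriplet is linked. At least three chains
must end on doublets, and $2_{\pm\eta}$ account for at most two. A chain ending
on $2_{1/2}$ would need two more blocks. So $\lambda=1_{\pm2}$, it supplies one
chain, and another chain ends on $2_{-\eta}$. The latter needs a singlet of
hypercharge $-\eta-\frac32\leq-3$, and there is none.

Finally let $\lambda=3_0$ be linked, which requires $\eta=\frac32$. Let
$x,x'\in\{0,1\}$ count the chains $(-1,\frac12)\to(1,1)$ and
$(-1,-1)\to(1,-\frac12)$. They contribute $(0,3)$ and $(0,-3)$. All other
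non-standard chains lie in $(-2,-\frac12)\to(0,0)\to(2,\frac12)$ and have
$a=b$. The two rules therefore give
\begin{equation}
r=3(x-x'),
\label{xx}
\end{equation}
which allows $r=3$. This is spectrum L. The only surviving cases are Q, L and
F, and each has $n=3$. \hfill$\square$

\subsection{Proof of Theorem 1(b)}

In all three spectra, every bilepton has a coupling matrix of rank 0 or 3. For
Q and F this is the isospin rule modulo 3, and for L it is (\ref{xx}).

Let $\hA\subset\gA$ be the subalgebra whose complexification consists of the
colour singlets with hypercharge in $\frac32\mathbb Z$. It contains $I_a$ and
$Y$, and $\hA_{\mathbb C}$ contains every bilepton. No new colour singlet has
hypercharge in $1+\frac32\mathbb Z$, so $\hA$ preserves the space $V$ of the
nine known leptons.

Write $\hA=\hA_0\oplus\hA_1$ as a sum of ideals, with $\hA_0$ the kernel on $V$
and $\hA_1$ faithful on $V$. Projecting a bilepton onto $\hA_1$ does not change
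its coupling matrix $M$, and the projection $E(M)$ is determined by $M$. The
coupling matrices form a complex vector space $\mathcal M$.

On $V$ we have $E(M)E(M')=0$, and hence
\[
[[E(M),E(M)^\dagger],E(M')]=E(MM^\dagger M'+M'M^\dagger M).
\]
So $\mathcal M$ contains $M\,p(M^\dagger M)$ for every polynomial $p$. A
suitable $p$ gives the partial isometry belonging to any one non-zero singular
value of $M$. This is the usual construction of tripotents in a Jordan triple
system \cite{Lo}.

That partial isometry must have rank 3. Hence every non-zero $M\in\mathcal M$
is a multiple of a unitary matrix $U$. A complex space of matrices of dimension
two always contains a non-zero singular matrix, so $\mathcal M=\mathbb C\,U$.

Choose lepton bases with $U=1$. Then $E(U)$, its isospin partner and their
adjoints generate an $su(3)\subset\hA_1$, under which $V$ is three
antitriplets. Call its generators $T_a$, and define $J_a$ and $X$ by
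(\ref{embed}). They vanish on $V$. So they lie in $\hA_0$, and commute with
this $su(3)$.

We can now identify the representations. One with $su(3)$ highest weight
$(p_1,p_2)$ and $J$-spin $j$ contains isospin $j+(p_1+p_2)/2$. In spectra Q and
F no isospin exceeds $\frac12$. The only non-trivial possibilities are then $3$
and $\bar3$ with $j=0$, one for each chain of $E(U)$. The chains found in Steps
3 and 1 give Models Q and F.

In spectrum L no two quark multiplets can be linked, so the quarks are $su(3)$
singlets as in (\ref{smq}). The new leptons must supply a cubic anomaly $+3$.
The candidates under $su(3)\oplus su(2)_J$ are $(3,1)$, $(3,2)$, $(6,1)$,
$(8,1)$ and their conjugates, with anomalies $\pm1,\pm2,\pm7,0$. Each contains
an isodoublet, and all but the first contain an isotriplet.

Only two doublets and one triplet are available, so the sole solution is
$(3,2)+(3,1)$. The hypercharges fix $X=-\frac12$ and $X=1$. This is (\ref{L}),
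and it includes two sterile neutrinos. \hfill$\square$

\subsection{Proof of Theorem 1(c)}

For $n=3$ we have found at least 18 new Weyl fermions in cases Q and F, and at
least 9 in case L. Suppose that $n\geq4$ with at most eight. Then $n=4$, all
eight are colour singlets, and none is neutral. In particular $2_{\pm1/2}$ and
$3_{\pm1}$ are absent, and $r=3$. We do not assume integer charges.

With no doublet block, every link involves a SM lepton doublet, since an
isospin-$\frac32$ block would use up all eight states. A non-standard chain
then starts at hypercharge $-2$ and has $a<0$. The charge rule removes these
chains and the isospin rule fails.

Otherwise only singlets and doublets occur, and at least three chains must end
on doublets. With two doublet blocks the only singlets are the three $1_1$. A
chain can then end only on a $2_{5/2}$, and there are at most two of those.

This leaves one block $2_{\pm\eta}$, with $0\leq\eta\neq\frac12$, and two
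singlet blocks. The number $\alpha$ of chains ending on a $2_{-1/2}$ must be 1
or 2.

If $\alpha=2$, both singlet blocks are $1_{\pm2}$ and no chain can end on
$2_{-\eta}$. So exactly three chains end on doublets, and only the three
counted by $r$ start on doublets. The chain ending on $2_\eta$ is
$1_2\to2_{7/2}$ or $2_{-1/2}\to1_1\to2_{5/2}$. Then $\sum a$ is $-2+3$ or
$-2+4$, which is not zero.

If $\alpha=1$, chains end on both of $2_{\pm\eta}$, and again only the three
counted by $r$ start on doublets. If these three are standard, then
\[
\textstyle\sum a=-1+(\eta-\frac12)+(-\eta-\frac12)=-2 .
\]
Otherwise $\eta=\frac52$, and both rules are satisfied with exactly the links
\[
1_{-2}\to2_{-1/2}\to1_1\to2_{5/2},\qquad 1_{-4}\to2_{-5/2}.
\]

To exclude this last case let $E'=[I_-,E]$ and $C=[E,E']$. The generator $C$ is
an isosinglet with $Y=3$. Its matrix elements are non-zero multiples of the
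products of two successive links. The middle link above is invertible, so $C$
has one chain $1_{-2}\to1_1$, two chains $2_{-1/2}\to2_{5/2}$, and no others.
Lemma 1 for $C$, with $K=Y$, would read $-\frac12+1+1=0$. \hfill$\square$

\section{Upper Limit on Bilepton Mass}

The upper limit of \cite{F20} rests on the condition $\sin^2\theta_W<\frac14$
at the scale of symmetry breaking. With SM running this scale is then below
about 4 TeV. Theorem 1 shows how general the condition is.

The gauge kinetic term defines a positive invariant inner product on $\gA$. At
tree level $1/g^2=\langle I_3,I_3\rangle$ and $1/g'^2=\langle Y,Y\rangle$. The
$su(3)$ found above is orthogonal to $J_a$ and $X$, because it commutes with
them. Writing $1/g_L^2=\langle T_3,T_3\rangle$, we have
\begin{equation}
\frac1{g^2}=\frac1{g_L^2}+\langle J_3,J_3\rangle,\qquad
\frac1{g'^2}=\frac3{g_L^2}+\langle X,X\rangle .
\label{match}
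\end{equation}
In spectrum Q, $J_a$ vanishes on all fermions. If $\gA$ acts faithfully on the
fermions, then $J_a=0$ and $g^2>3g'^2$. The condition $\sin^2\theta_W<\frac14$
therefore holds for every such gauge group, and not only for 331.

In Model L, (\ref{match}) is the matching of \cite{DK}, with
$\langle J_3,J_3\rangle>0$. To see that the limit disappears we specify the
scalars:
\[
\Sigma=[1,3,2]_{-1/2},\quad\Phi=[1,3,1]_1,\quad
\phi=[1,1,2]_{1/2},\quad S=[1,6,1]_0 .
\]
Take $\langle\Sigma^{i\alpha}\rangle=v_\Sigma\,\epsilon^{i\alpha}/\sqrt2$ for
$i=1,2$, and $\langle\Phi^3\rangle=v_\Phi/\sqrt2$. These break the group to
that of the SM and give the bilepton the mass
$m_Y^2=g_L^2(v_\Sigma^2+v_\Phi^2)/4$.

The Yukawa couplings
\[
\epsilon_{ijk}\epsilon_{\alpha\beta}\,\psi^{i\alpha}
\left(y_1\,\psi^{j\beta}\Phi^k+y_2\,\chi^j\Sigma^{k\beta}\right)
\]
make all nine new fermions massive. The first term gives Majorana masses to the
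$3_0$ and $1_0$ in $\psi$. The second pairs the two doublets and the two
singlets. Quark masses come from $\phi$, and charged-lepton masses from $S$ as
in Model Q. The allowed coupling $\ell_i\,\psi^{i\alpha}\phi^\beta
\epsilon_{\alpha\beta}$ to the lepton antitriplets $\ell$ lets the new leptons
decay.

Define the one-loop coefficients by $d\alpha^{-1}/d\ln\mu=-B/2\pi$. The gauge
boson, fermion and scalar contributions give
\[
\textstyle
B_L=-11+2+\frac43=-\frac{23}{3},\quad
B_{2'}=-\frac{22}{3}+4+\frac23=-\frac83,\quad
B_X=\frac{20}{3}+\frac53=\frac{25}{3}.
\]
Colour runs as in the SM, so only $U(1)_X$ could have a Landau pole.

Let all new particles enter at a scale $\mu_0$, with one light Higgs doublet,
and choose $g_L=2g$ there. Then (\ref{match}) gives
$\alpha_X^{-1}=\alpha_Y^{-1}-\frac34\alpha_W^{-1}$ at $\mu_0$. At the $Z$ pole
this combination is $98.4-\frac34(29.6)=76.2$. Below $\mu_0$ it runs with
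coefficient $\frac{41}{6}+\frac34\cdot\frac{19}{6}=\frac{221}{24}$, which
exceeds $B_X$. For every $\mu_0$ between $M_Z$ and the Planck mass we therefore
have
\[
\alpha_X^{-1}(M_{\rm Pl})\geq
76.2-\frac{221}{48\pi}\ln\frac{M_{\rm Pl}}{M_Z}\simeq18 .
\]
At one loop no gauge coupling of Model L then has a Landau pole below the
Planck mass, wherever the symmetry is broken.

\section{Bilepton Phenomenology at the LHC}

Theorem 1(b) gives a test common to all theories with $n=3$. Neglect lepton
masses and mixing with the heavy fermions. The fraction of like-sign decays
into $\ell_i\ell_i$ is then $|U_{ii}|^2/3$. For $i\neq j$, the fraction into
$\ell_i\ell_j$ is $(|U_{ij}|^2+|U_{ji}|^2)/3$. Since $U$ is unitary, these
decays yield equal mean numbers of $e$, $\mu$ and $\tau$, whatever the flavour
mixing.

Models Q and L differ in what accompanies the resonance. In Model L the
bilepton does not couple to quarks. It is still pair-produced through neutral
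gauge bosons, but the QCD production of exotic quarks studied in \cite{CFH} is
absent. So is the decay into quarks which lowers the branching ratios in
\cite{F20}.

Its partners are instead a Majorana lepton isotriplet, a Dirac lepton doublet
with charges $(2,1)$, two neutral singlets, and a heavy isotriplet and singlet
of gauge bosons. All quark families have the same gauge couplings, so gauge
boson exchange gives them no flavour-changing neutral currents at tree level.

The heavy gauge bosons will be constrained by LHC searches and by precision
data, as in the related model studied in \cite{CEKT}. We have not computed
these limits or any event rates for Model L, and we have not analysed its
scalar potential. Theorem 1 is independent of these questions.

\bigskip
\underline{{\bf Summary}}

A bilepton coupled to three families requires at least three new charged or
coloured fermions and at least nine new Weyl fields. This holds for any gauge
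group and any vector-like matter.

With exactly three, and no fractionally charged hadrons, there are two spectra.
If any of the three is coloured, they are the quarks of charges
$-\frac43,-\frac43,+\frac53$, and the gauge group contains that of the 331
Bilepton Model. In this precise sense that model is unique.

Otherwise they are the leptons of Model L, which attains the minimum of nine.
It also explains three families, with no exotic quarks and no Landau-pole limit
on the bilepton mass.

\end{document}
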